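\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\TopS}{\Sigma_{\mathrm{top}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Cpt}{\mathcal{C}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\id}{\mathrm{id}}

\title{$\Sigma$-sets of TDLC completions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Castellano and Quintanilha showed that membership in the $\Sigma$-sets passes between a locally compact group~$\Gamma$ and any TDLC completion of a Hecke pair $(\Gamma,\Lambda)$, in a range of dimensions governed by the compactness properties of~$\Lambda$. We prove their theorem, in both its homotopical and its homological form, directly from the definitions. Pulling the filtration of the completion back to~$\Gamma$ turns the theorem into a statement about two nested complexes with the same vertices. Both implications then follow by pushing a skeleton of the larger complex into an enlargement of the smaller one.
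\end{abstract}

\tableofcontents

\section{Introduction}

The $\Sigma$-sets of a locally compact Hausdorff group were defined by Bux, Hartmann and Quintanilha \cite{BHQ24a,BHQ24b}. They generalize at once the geometric invariants of Bieri, Neumann, Strebel and Renz, and the compactness properties $\mathrm C_n$ and $\mathrm{CP}_n(R)$ of Abels and Tiemeyer \cite{AT97}.

Many totally disconnected locally compact (TDLC) groups arise by completing a group~$\Gamma$ with respect to an open commensurated subgroup~$\Lambda$, and one would like to compute their invariants from those of~$\Gamma$. For discrete~$\Gamma$ and the Schlichting completion, Le Boudec gave such a criterion for compact presentability \cite[Theorem~6.1]{LB14}, and Bonn and Sauer transferred finiteness properties in both directions and in all dimensions \cite[Theorems 1.1 and~1.2]{BS24}. A related statement on the coarse acyclicity of $\Gamma/\Lambda$ is due to Margolis \cite[Proposition~4.4]{Mar19}. Castellano and Quintanilha extended the theorems of Bonn and Sauer to locally compact~$\Gamma$, to all completions and to all of their characters \cite[Theorem~5.9]{CQ25}. Our purpose is to give a simpler proof of their result.

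\begin{mainthm}[Castellano--Quintanilha]\label{thm:main}
Let $(\Gamma,\Lambda)$ be a Hecke pair with $\Gamma$ locally compact Hausdorff, and let $\phi\colon\Gamma\to G$ be any of its TDLC completions. Consider a character $\bar\chi\colon G\to\RR$ and its pullback $\chi=\bar\chi\circ\phi$. Let $n\in\NN$ and let $R$ be a commutative ring.

If $\Lambda$ has type $\mathrm C_n$, then
\begin{enumerate}
\item $\bar\chi\in\TopS^k(G)$ implies $\chi\in\TopS^k(\Gamma)$ for $k\le n$,
\item $\chi\in\TopS^k(\Gamma)$ implies $\bar\chi\in\TopS^k(G)$ for $k\le n+1$.
\end{enumerate}

If $\Lambda$ has type $\mathrm{CP}_n(R)$, then
\begin{enumerate}
\item $\bar\chi\in\TopS^k(G;R)$ implies $\chi\in\TopS^k(\Gamma;R)$ for $k\le n$,
\item $\chi\in\TopS^k(\Gamma;R)$ implies $\bar\chi\in\TopS^k(G;R)$ for $k\le n+1$.
\end{enumerate}
\end{mainthm}

The only earlier proof that we know of in this generality is the original one, which travels from $\Gamma$ to~$G$ in three stages. It first compares $\Gamma$ with the coset space $\Gamma/\Lambda$, by lifting chains and subdivided complexes along the projection. It then compares $\Gamma/\Lambda$ with the Schlichting completion. Finally it reaches~$G$ through the universal property of that completion, due to Reid and Wesolek \cite[Theorem~5.4]{RW19}, together with the theorems on $\Sigma$-sets of group extensions \cite[Theorem~8.2]{BHQ24a}, \cite[Theorem~10.4]{BHQ24b}.

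We stay in~$\Gamma$ instead. The $\Sigma$-sets of~$\Gamma$ are defined by the complexes $X_C$ below, where $C\subseteq\Gamma$ is compact and $\E$ denotes the free simplicial set. We place them inside larger complexes with the same vertices:
\[
X_C=\Gamma_\chi\cdot\E C\quad\subseteq\quad Y_C=\Gamma_\chi\cdot\E(\Lambda C).
\]
The proof consists of two observations about~$Y_C$. First, $Y_C$ is covered by translates of the contractible complex $\E(\Lambda C)$, while $X_C$ is covered by the same translates of $\Lambda\cdot\E C$, whose connectivity is that of~$\Lambda$. This lets us compress the $n$-skeleton of~$Y_C$ into some~$X_D$. Second, $Y_C$ is the $\phi$-preimage of a stage of the filtration defining the $\Sigma$-sets of~$G$, and by density it is homotopy equivalent to that stage. Compressing discs now gives the implications~(1), and compressing spheres gives the implications~(2).

Thus the coset space, the Schlichting completion, its universal property and the extension theorems all drop out. So do subdivisions and semisimplicial approximation: one map on the whole $n$-skeleton replaces the finite lifting problems. In the homological case one chain homotopy replaces two. Beyond elementary facts on CW complexes, the only theorem we use without proof is cellular approximation.

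Some ingredients are inherited. Filling cells one dimension at a time inside translates of $\Lambda\cdot\E D$ is the mechanism of \cite[Lemma~8.5]{BHQ24a} and \cite[Lemmas 5.2 and~5.5]{CQ25}. It descends from the classical arguments behind Vietoris-type and nerve theorems \cite{Sma57,Bjo03}, and we arrange it like the compression lemma \cite[Lemma~4.6]{Hat02}. The idea of substituting inclusions $C\Lambda\subseteq\Lambda F$ for normality is due to Castellano and Quintanilha \cite[Section~3]{CQ25}. Our contribution is the use of the pair $(Y_C,X_C)$, which makes the rest of the apparatus unnecessary.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:tubes} proves two facts about the pieces from which $X_C$ and $Y_C$ are assembled. Section~\ref{sec:proof} establishes the two observations above and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

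\subsection{Simplicial sets}

For a set $S$, the \textbf{free simplicial set} $\E S$ has $S^{i+1}$ as its set of $i$-simplices; faces omit an entry and degeneracies repeat one. We identify a simplicial set~$Y$ with its geometric realization, a CW complex with one cell for each nondegenerate simplex, and write $Y^{(n)}$ for the $n$-skeleton. The boundary of a cell~$\sigma$ is covered by cells of lower dimension whose vertices are vertices of~$\sigma$. By \textbf{cellular approximation} we mean the following theorem \cite[Theorem~4.8]{Hat02}: a map of CW complexes that is cellular on a (possibly empty) subcomplex is homotopic, relative to that subcomplex, to a cellular map.

We write $\Ch_*(Y)$ for the augmented chain complex over~$R$. So $\Ch_i(Y)$ is free on the $i$-simplices for $i\ge0$, and $\Ch_{-1}(Y)=R$. Cycles are always taken in this complex, which computes reduced homology.

The following standard lemma will be used several times.

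\begin{lem}[Contiguous maps]\label{lem:contiguous}
Let $(S_j)_{j\in J}$ and $(T_j)_{j\in J}$ be families of subsets of $S$ and~$T$, respectively. If two functions $f,f'\colon S\to T$ both send $S_j$ into~$T_j$ for every~$j$, then they induce homotopic maps $\bigcup_j\E S_j\to\bigcup_j\E T_j$. In particular, $\E S$ is contractible when $S\ne\emptyset$.
\end{lem}

\begin{proof}
If $(x_0,\dots,x_i)$ lies in $\E S_j$, then all the tuples
\[
(f(x_0),\dots,f(x_{l-1}),f'(x_l),\dots,f'(x_i)),\qquad 0\le l\le i+1,
\]
lie in $\E T_j$. They define a simplicial homotopy $(\bigcup_j\E S_j)\times\Delta^1\to\bigcup_j\E T_j$. For the last claim, compare the identity of~$S$ with a constant function.
\end{proof}

An \textbf{$i$-sphere} in~$Y$ is a continuous map $\Sph^i\to Y$. It \textbf{bounds} in $Y'\supseteq Y$ if it extends to a map $\DD^{i+1}\to Y'$; this depends only on its free homotopy class in~$Y'$. A cycle \textbf{bounds} in~$Y'$ if it is a boundary in $\Ch_*(Y')$.

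A filtration $(Y_\alpha)$ over a directed poset is \textbf{essentially $(k-1)$-connected} if for each~$\alpha$ there is $\beta\ge\alpha$ such that all $i$-spheres in~$Y_\alpha$ with $0\le i<k$ bound in~$Y_\beta$. Replacing $i$-spheres by $i$-cycles defines \textbf{essentially $(k-1)$-acyclic} over~$R$. The first notion agrees with the usual one in terms of pointed homotopy groups. Indeed, a pointed sphere is trivial in $\pi_i$ exactly when it bounds, and essential triviality of~$\pi_0$ makes all spheres in~$Y_\alpha$ freely homotopic to pointed ones in a single later stage.

\subsection{Geometric invariants}

Let $H$ be a locally compact Hausdorff group and $\Cpt(H)$ the poset of its nonempty compact subsets. A \textbf{character} is a continuous homomorphism $\psi\colon H\to\RR$. Put $H_\psi=\{g\in H\mid\psi(g)\ge0\}$. Left multiplication makes $H$ act on $\E H$ by simplicial automorphisms, and for $P,S\subseteq H$ we write
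\[
P\cdot\E S=\bigcup_{g\in P}\E(gS).
\]
We use the definitions of \cite[Section~2.2]{CQ25}.

\begin{dfn}
The character $\psi$ belongs to the \textbf{homotopical $\Sigma$-set} $\TopS^k(H)$ if the filtration $(H_\psi\cdot\E C)_{C\in\Cpt(H)}$ is essentially $(k-1)$-connected. It belongs to the \textbf{homological $\Sigma$-set} $\TopS^k(H;R)$ if this filtration is essentially $(k-1)$-acyclic over~$R$. The group $H$ has \textbf{type $\mathrm C_k$} if $0\in\TopS^k(H)$, and \textbf{type $\mathrm{CP}_k(R)$} if $0\in\TopS^k(H;R)$.
\end{dfn}

\subsection{TDLC completions}

In a \textbf{Hecke pair} $(\Gamma,\Lambda)$, the subgroup $\Lambda$ of the Hausdorff group~$\Gamma$ is open, and $\Lambda\cap g\Lambda g^{-1}$ has finite index in~$\Lambda$ for all $g\in\Gamma$. A continuous homomorphism $\phi$ from $\Gamma$ to a TDLC group~$G$ is a \textbf{TDLC completion} of the pair if $\phi(\Gamma)$ is dense and $G$ has a compact open subgroup~$L$ with $\phi^{-1}(L)=\Lambda$.

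From now on we keep the notation of Theorem~\ref{thm:main} and fix such an~$L$.

\begin{lem}[Cosets of $L$]\label{lem:cosets}
The following hold.
\begin{enumerate}
\item Every compact subset of $G$ lies in $L\phi(F)$ for some finite $F\subseteq\Gamma$.
\item $\phi^{-1}(L\phi(S))=\Lambda S$ for every $S\subseteq\Gamma$.
\item $G_{\bar\chi}=\phi(\Gamma_\chi)L$ and $\Gamma_\chi=\Gamma_\chi\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Each left or right coset of~$L$ is open and therefore meets $\phi(\Gamma)$. Hence $G=L\phi(\Gamma)=\phi(\Gamma)L$, and (1) follows by compactness. For~(2), note that $\phi(x)\in L\phi(s)$ if and only if $xs^{-1}\in\Lambda$. Finally, $\bar\chi(L)$ is a compact subgroup of~$\RR$, so it is zero. Together with $G=\phi(\Gamma)L$, this gives~(3).
\end{proof}

\section{Tubes}\label{sec:tubes}

\begin{dfn}
The \textbf{tube} and the \textbf{filled tube} of width $C\in\Cpt(\Gamma)$ are, respectively,
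\[
A_C=\Lambda\cdot\E C\qquad\text{and}\qquad B_C=\E(\Lambda C).
\]
\end{dfn}

Thus $A_C\subseteq B_C$, both have vertex set $\Lambda C$, and $B_C$ is contractible. For example, if $\Gamma=\ZZ^2$, $\Lambda=\ZZ\times\{0\}$ and $C$ is a square, then $\Lambda C$ is a horizontal strip. The tube contains only small simplices on this strip, and the filled tube contains all of them.

The first lemma is the only place where the compactness properties of~$\Lambda$ enter. It is an instance of their description by proper actions \cite[Theorem~3.2.2]{AT97}, but since $\Lambda$ is open it has a quick direct proof.

\begin{lem}[Connectivity of tubes]\label{lem:tubes}
If $\Lambda$ has type $\mathrm C_n$, then $(A_C)_{C\in\Cpt(\Gamma)}$ is essentially $(n-1)$-connected. If $\Lambda$ has type $\mathrm{CP}_n(R)$, then this filtration is essentially $(n-1)$-acyclic over~$R$.
\end{lem}

\begin{proof}
Choose a representative~$t$ of each right coset of~$\Lambda$, and define $\rho\colon\Gamma\to\Lambda$ by $\rho(\lambda t)=\lambda$. This map is $\Lambda$-equivariant, and it is continuous because the cosets are open. Let $C\in\Cpt(\Gamma)$. Then $\rho(C)\in\Cpt(\Lambda)$, so by hypothesis there is $C'\in\Cpt(\Lambda)$ containing $\rho(C)$ such that all spheres (resp.\ cycles) of dimension less than~$n$ in $A_{\rho(C)}$ bound in~$A_{C'}$.

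Put $D=C\cup C'$. For each $\lambda\in\Lambda$, both $\rho$ and the identity send $\lambda C$ into $\lambda D$. By Lemma~\ref{lem:contiguous}, the inclusion $A_C\subseteq A_D$ is homotopic to the composition
\[
A_C\xrightarrow{\ \rho\ }A_{\rho(C)}\subseteq A_{C'}\subseteq A_D.
\]
So all spheres (resp.\ cycles) of dimension less than~$n$ in $A_C$ bound in~$A_D$.
\end{proof}

The second lemma is a geometric form of \cite[Proposition~3.3]{CQ25}.

\begin{lem}[Neighbouring tubes]\label{lem:neighbours}
For every $C\in\Cpt(\Gamma)$ there is a finite set $F\subseteq\Gamma$ containing~$1$ with the following property. If $g,g'\in\Gamma$ and the complexes $gB_C$ and $g'B_C$ share a vertex, then
\[
g'A_D\subseteq gA_{FD}\qquad\text{and}\qquad g'B_D\subseteq gB_{FD}\qquad\text{for all $D\in\Cpt(\Gamma)$.}
\]
\end{lem}

\begin{proof}
The set $L\phi(CC^{-1})L$ is compact, so Lemma~\ref{lem:cosets}(1) and~(2) give a finite set $F\ni1$ with $\Lambda CC^{-1}\Lambda\subseteq\Lambda F$. If $g\Lambda C$ meets $g'\Lambda C$, then
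\[
g'\Lambda\subseteq g\Lambda CC^{-1}\Lambda\subseteq g\Lambda F.
\]
Hence each set $g'\lambda'D$ with $\lambda'\in\Lambda$ lies in a set $g\lambda FD$ with $\lambda\in\Lambda$. This gives both inclusions.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $C\in\Cpt(\Gamma)$ and $K\in\Cpt(G)$, put
\[
X_C=\bigcup_{g\in\Gamma_\chi}gA_C,\qquad
Y_C=\bigcup_{g\in\Gamma_\chi}gB_C,\qquad
Z_K=G_{\bar\chi}\cdot\E K.
\]
Then $X_C\subseteq Y_C$, and these two complexes have the same vertices. Since $\Gamma_\chi\Lambda=\Gamma_\chi$, we have $X_C=\Gamma_\chi\cdot\E C$. So $(X_C)$ decides which $\Sigma$-sets contain~$\chi$, and $(Z_K)$ decides which contain~$\bar\chi$. We compare each of them with $(Y_C)$.

\subsection{From tubes to filled tubes}

\begin{lem}[Homotopical compression]\label{lem:compress}
Suppose $\Lambda$ has type $\mathrm C_n$. For every $C\in\Cpt(\Gamma)$ there are a compact $D\supseteq C$ and a continuous map $r\colon Y_C^{(n)}\to X_D$ that fixes $X_C^{(n)}$ pointwise and, as a map into~$Y_D$, is homotopic to the inclusion.
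\end{lem}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:neighbours} for~$C$, and put $D_0=C$. For $i=1,\dots,n$, use Lemma~\ref{lem:tubes} to choose a compact $D_i\supseteq FD_{i-1}\supseteq D_{i-1}$ such that all $(i-1)$-spheres in $A_{FD_{i-1}}$ bound in~$A_{D_i}$. Put $D=D_n$.

For each simplex $\sigma$ of~$Y_C$ choose $g_\sigma\in\Gamma_\chi$ such that $\sigma$ lies in $g_\sigma B_C$. If $\sigma$ lies in~$X_C$, choose $g_\sigma$ so that $\sigma$ even lies in $g_\sigma A_C$. Whenever $\sigma$ and $\tau$ share a vertex, Lemma~\ref{lem:neighbours} gives
\begin{equation}\label{eq:faces}
g_\tau A_{D_{i-1}}\subseteq g_\sigma A_{FD_{i-1}}\qquad\text{and}\qquad g_\tau B_{D_{i-1}}\subseteq g_\sigma B_{D_i}.
\end{equation}

We build $r$, and a homotopy $h$ from the inclusion to~$r$, so that every closed cell~$\sigma$ of dimension $i\le n$ satisfies
\begin{equation}\label{eq:control}
r(\sigma)\subseteq g_\sigma A_{D_i}\qquad\text{and}\qquad h(\sigma\times[0,1])\subseteq g_\sigma B_{D_i}.
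\end{equation}
This ensures that $r$ lands in~$X_D$ and $h$ in~$Y_D$. On $X_C^{(n)}$, let $r$ be the inclusion and let $h$ be stationary. This satisfies~\eqref{eq:control} and takes care of all vertices.

Now let $1\le i\le n$, suppose $r$ and~$h$ are defined on $Y_C^{(i-1)}$, and let $\sigma$ be an $i$-cell of~$Y_C$ not in~$X_C$, with characteristic map $e\colon\DD^i\to Y_C$. By \eqref{eq:faces} and~\eqref{eq:control}, applied to the cells~$\tau$ covering its boundary, the sphere $r\circ e|_{\Sph^{i-1}}$ lies in $g_\sigma A_{FD_{i-1}}$. It therefore bounds a disc in $g_\sigma A_{D_i}$, and we use this disc to define $r$ on~$\sigma$.

The homotopy is now prescribed on the whole boundary of $\DD^i\times[0,1]$: by $e$ on the bottom, by $r\circ e$ on the top, and by induction on the side. All three parts lie in $g_\sigma B_{D_i}$, the last one by \eqref{eq:faces} and~\eqref{eq:control}. As this complex is contractible, $h$ extends over $\sigma\times[0,1]$ within it.
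\end{proof}

The same construction works for chains.

\begin{lem}[Homological compression]\label{lem:compress_hom}
Suppose $\Lambda$ has type $\mathrm{CP}_n(R)$. For every $C\in\Cpt(\Gamma)$ there are a compact $D\supseteq C$ and $R$-linear maps
\[
r\colon\Ch_i(Y_C)\to\Ch_i(X_D),\qquad h\colon\Ch_i(Y_C)\to\Ch_{i+1}(Y_D)\qquad(i\le n)
\]
such that $r$ fixes the chains of~$X_C$, $\partial r=r\partial$, and $\partial h+h\partial=\id-r$.
\end{lem}

\begin{proof}
Choose $F$, $D_i$, $D$ and $g_\sigma$ as in the previous proof, with cycles in place of spheres, so that \eqref{eq:faces} holds. For each $i$-simplex~$\sigma$ we arrange that $r(\sigma)$ is a chain in $g_\sigma A_{D_i}$ and $h(\sigma)$ is a chain in $g_\sigma B_{D_i}$. On the chains of~$X_C$ put $r=\id$ and $h=0$. This takes care of degrees $-1$ and~$0$.

Let $\sigma$ be an $i$-simplex of~$Y_C$ not in~$X_C$, where $1\le i\le n$, and suppose the lower degrees are done. By~\eqref{eq:faces}, the cycle $r(\partial\sigma)$ lies in $g_\sigma A_{FD_{i-1}}$. So it is the boundary of a chain in $g_\sigma A_{D_i}$, which we take as $r(\sigma)$. Again by~\eqref{eq:faces}, the chain $z=\sigma-r(\sigma)-h(\partial\sigma)$ lies in $g_\sigma B_{D_i}$, and
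\[
\partial z=(\id-r-\partial h)(\partial\sigma)=h(\partial\partial\sigma)=0.
\]
Since $g_\sigma B_{D_i}$ is contractible, it contains a chain $h(\sigma)$ with boundary~$z$.
\end{proof}

\begin{prop}[$\Sigma$-sets of $\Gamma$ via filled tubes]\label{prop:XY}
Suppose $\Lambda$ has type~$\mathrm C_n$.
\begin{enumerate}
\item If $k\le n$ and $(Y_C)$ is essentially $(k-1)$-connected, then so is $(X_C)$.
\item If $k\le n+1$ and $(X_C)$ is essentially $(k-1)$-connected, then so is $(Y_C)$.
\end{enumerate}
If instead $\Lambda$ has type $\mathrm{CP}_n(R)$, the same holds for essential $(k-1)$-acyclicity over~$R$.
\end{prop}

\begin{proof}
Fix $C\in\Cpt(\Gamma)$. All spheres and cycles below have dimension $i$ with $0\le i<k$.

(1) Choose a compact $C'\supseteq C$ such that the spheres (resp.\ cycles) in~$Y_C$ bound in~$Y_{C'}$. Let $D$ and~$r$ be given for~$C'$ by Lemma~\ref{lem:compress} (resp.~\ref{lem:compress_hom}). Note that $i+1\le n$.

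By cellular approximation, a sphere in~$X_C$ may be assumed cellular, and it then bounds a disc in $Y_{C'}^{(n)}$. Composing with~$r$ gives a disc in~$X_D$ with the same boundary. Likewise, a cycle $z$ in~$X_C$ equals $\partial c$ for a chain $c$ in~$Y_{C'}$, and then $z=r(z)=\partial r(c)$ bounds in~$X_D$.

(2) Let $D$ and~$r$ be given for~$C$ by Lemma~\ref{lem:compress} (resp.~\ref{lem:compress_hom}). Choose a compact $D'\supseteq D$ such that the spheres (resp.\ cycles) in~$X_D$ bound in~$X_{D'}$. Note that $i\le n$.

A sphere $f$ in~$Y_C$ may be assumed to lie in $Y_C^{(n)}$. It is then homotopic in~$Y_D$ to $r\circ f$, which bounds in $X_{D'}\subseteq Y_{D'}$. Likewise, a cycle $z$ in~$Y_C$ equals $r(z)+\partial h(z)$, and both summands bound in~$Y_{D'}$.
\end{proof}

\subsection{From filled tubes to the completion}

This comparison needs no compactness property of~$\Lambda$, and it holds stage by stage. It takes over the role of \cite[Propositions 4.4 and~5.7, Lemma~5.8]{CQ25}. As in the second of these, the homotopy inverse is a choice of representatives.

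\begin{prop}[Filled tubes model the completion]\label{prop:YZ}
Let $C\in\Cpt(\Gamma)$ and $K=L\phi(C)$. Then $\phi$ induces a homotopy equivalence $Y_C\to Z_K$.
\end{prop}

\begin{proof}
For $g\in\Gamma_\chi$ write $K_g=\phi(g)K$. Since $LK=K$, Lemma~\ref{lem:cosets}(2) and~(3) give
\[
Y_C=\bigcup_{g\in\Gamma_\chi}\E\bigl(\phi^{-1}(K_g)\bigr)\qquad\text{and}\qquad Z_K=\bigcup_{g\in\Gamma_\chi}\E K_g.
\]
The compact set $K$ is a finite union of cosets $Lx_1,\dots,Lx_m$. So $U=\bigcap_jx_j^{-1}Lx_j$ is an open subgroup with $KU=K$, and hence $K_gU=K_g$ for all~$g$. By density, there is a function $s\colon G\to\Gamma$ with $\phi(s(y))\in yU$ for all $y\in G$.

Now $\phi$ sends $\phi^{-1}(K_g)$ into~$K_g$, and $s$ sends $K_g$ into $\phi^{-1}(K_g)$. Thus they induce maps $Y_C\to Z_K$ and $Z_K\to Y_C$. By Lemma~\ref{lem:contiguous}, both compositions are homotopic to the identity.
\end{proof}

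\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homotopy equivalences $Y_C\to Z_{L\phi(C)}$ of Proposition~\ref{prop:YZ} are all induced by~$\phi$, so they commute with the inclusions. By Lemma~\ref{lem:cosets}(1), the sets $L\phi(C)$ are cofinal in $\Cpt(G)$. Hence $(Y_C)$ is essentially $(k-1)$-connected exactly when $\bar\chi\in\TopS^k(G)$, and essentially $(k-1)$-acyclic over~$R$ exactly when $\bar\chi\in\TopS^k(G;R)$. By definition, the corresponding properties of $(X_C)$ say that $\chi\in\TopS^k(\Gamma)$ and $\chi\in\TopS^k(\Gamma;R)$. The four implications of Proposition~\ref{prop:XY} are therefore those of the theorem.
\end{proof}

\end{document}
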